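\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Chirality, upstream probes, and a complete fluctuation-dissipation theorem far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chirality is known to fix the zero-frequency cross-noise between a source and a drain far from equilibrium. We show that it also fixes the noise of the drains. For arbitrary interactions, the variance of any downstream observable equals the largest ratio of its squared response to a measure of the dissipation caused by an upstream probe, plus a non-negative remainder. The remainder vanishes in electron devices with no baths other than the sources. We obtain a measurable lower bound that includes shot noise, and an exact series of non-negative terms for interacting devices whose first term has the form of B\"uttiker's noise formula. The known source-drain relations are reduced to two terms in every order and extended to all frequencies.
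\end{abstract}

\maketitle

In thermal equilibrium one need not measure noise, because the fluctuation-dissipation theorem (FDT) deduces it from a response. A driven interacting conductor offers no such shortcut, since its density matrix is unknown. Chiral conductors, such as the edges of quantum Hall effect (QHE) liquids \cite{wen}, lie between these two cases. Their excitations move one way, so the edge that leaves a source stays thermal however strong the scattering further down. Everything that drives the scatterer arrives in a known state and can be perturbed on its way.

In this paper we use that observation to obtain an FDT for all noises of a chiral system. It covers auto-correlations and drain-drain correlations, at any frequency and any interaction strength.

Non-equilibrium FDTs for chiral edges were first found for a point contact in a Luttinger liquid \cite{kf,FS}. Wang and Feldman freed them from that model \cite{WF11,WF13}. For a multi-terminal system they proved the zero-frequency relation $S_{1i}=-T_1\partial I_i/\partial V_1$ between source 1 and terminal $i$, its thermal analog, and four-term relations for higher cumulants \cite{WF13}. Related identities for tunneling models cover finite frequencies, non-Abelian edges, and extended contacts with a temperature bias \cite{SBC,SSS,zhang}. These results either involve a source current or connect one unknown noise with another. They do not determine the noise of a drain.

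Information on auto-correlations comes from fluctuation-response relations. There are inequalities for classical processes \cite{DS} and Markovian quantum systems \cite{GL}, and identities for classical jump processes \cite{APE}. The closest result is due to Blasi {\it et al.} \cite{blasi}, who bound the zero-frequency noise of {\it non-interacting} carriers by the differential electric and thermoelectric conductances. As they point out, their bound misses partition noise. We allow arbitrary interactions, include partition noise, and complete the inequality to an equality.

We first state the results and prove the identity behind them. We then treat source-drain correlations, general noises, and finally integer QHE edges, where the theorem becomes an explicit series.

The system consists of chiral source edges $a=1,2,\dots$ and a device. Edge $a$ is infinite, may carry several co-propagating modes, and has the Hamiltonian $H_a$ and charge $Q_a$. A cross-section $x=0$ divides it into an upstream part $x\le0$ and a downstream part. The electric and heat currents through $x=0$ are $j_a$ and $J_a$. The device lies downstream. It couples the edges in an arbitrary, possibly time-dependent way and may contain dots, phonons and further reservoirs. Before it is switched on, the density matrix is
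\begin{equation}
\rho\propto e^{-K}\otimes\sigma,\qquad K=\sum_a (H_a-V_aQ_a)/T_a ,
\label{rho}
\end{equation}
where $\sigma$ is any state of the additional degrees of freedom. Neither $\sigma$ nor the device Hamiltonian depends on $V_a$ and $T_a$. As in Ref.~\cite{WF13}, this requires screened Coulomb forces. We take $T_a>0$, treat zero temperature as a limit, denote the electron charge by $q$, and use $\hbar=k_B=1$.

Upstream observables are local operators at $x\le0$. They conserve the total charge but may move electrons between edges. We make three assumptions.

(i) Upstream observables evolve with $H_0=\sum_aH_a$ alone, whatever is done downstream.

(ii) Every excitation crosses $x=0$. That is, upstream observables taken at all times span the local observables of the edges, and inside connected averages $Q_a=\int j_a dt$ and $H_a-V_aQ_a=\int J_a dt$.

(iii) Connected correlations of the isolated edges decay at large separations. Whenever we refer to a steady state, we assume that it exists, that its connected correlations are integrable in time, and that the long-time limit commutes with differentiation.

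The Supplementary material verifies (i) and (ii) for chiral Luttinger liquids and other chiral conformal edges. We do not use microreversibility.

Define $(A,B)=\frac12\langle AB+BA\rangle-\langle A\rangle\langle B\rangle$. The zero-frequency noise of a current $I$ is $S=\int dt\,(I(t),I(0))$. A {\it probe} is a weak upstream perturbation $h(t)$ of the Hamiltonian. Let $P(s)$ be the golden-rule probability density for the probe to change $K$ by $s$, that is, to produce the entropy $s$. We measure its dissipation by
\begin{equation}
D=\int ds\;2\tanh(s/2)\,P(s).
\label{D}
\end{equation}
This quantity refers to the isolated edges and does not depend on the device.

Our main result is that any Hermitian combination $O$ of downstream operators, taken at arbitrary times and with a finite variance, satisfies
\begin{equation}
(O,O)=\sup_{\rm probes}\frac{[\delta\langle O\rangle]^2}{2D}+R_O,\qquad R_O\ge0 .
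\label{main}
\end{equation}
Here $\delta\langle O\rangle$ is the linear response to the probe, and $R_O$ is the squared distance from $O$ to the span of the upstream observables. If the device consists of electron tunneling and interactions among the edges, of any strength, then $R_O=0$. In that case the choice $O=\int g(t)I(t)dt$ gives the noise at all frequencies, and $O=O_1\pm O_2$ gives all cross-correlations. Unprobed baths or anyon tunneling can make $R_O$ positive.

Three simple probes already yield a measurable bound on the noise of any steady electric current:
\begin{align}
S\ge{}&\sum_a\left[\frac{T_a}{G_a}\Big(\frac{\partial I}{\partial V_a}\Big)^2+\frac{T_a^2}{\kappa_a}\Big(\frac{\partial I}{\partial T_a}\Big)^2\right]\nonumber\\
&+\sum_{a<b}\frac{(I^{\rm AB}_{ab})^2}{2\dot D_{ab}} .
\label{bound}
\end{align}
Here $G_a=\partial\langle j_a\rangle/\partial V_a$ and $\kappa_a=\partial\langle J_a\rangle/\partial T_a$ are the quantized conductances of QHE edge $a$. The last sum refers to a weak upstream point contact that transfers electrons between edges $a$ and $b$. Together with the device it forms a Mach-Zehnder interferometer \cite{MZ}. The amplitude of the Aharonov-Bohm oscillations of $I$, to first order in the probe's tunneling amplitude, is $I^{\rm AB}_{ab}$, and $\dot D_{ab}$ is $D$ per unit time. For $T_a=T_b=T$ every tunneling event has $s=\pm q(V_a-V_b)/T$, so
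\begin{equation}
\dot D_{ab}=\frac{2I^{\rm p}_{ab}}{q}\tanh\frac{q(V_a-V_b)}{2T},
\label{Dab}
\end{equation}
where $I^{\rm p}_{ab}$ is the current through the probe from $a$ to $b$.

The derivation combines the Kubo formula with the Kubo-Martin-Schwinger (KMS) condition \cite{KMS}. First, an upstream observable at time $t$ commutes with any downstream observable $B$ at $t'\le t$. Otherwise a kick $e^{-i\epsilon B}$ at time $t'$ would change it, contrary to (i). We can therefore drop the step function from the Kubo formula for each factor in $O$:
\begin{equation}
\delta\langle O\rangle=-i\langle[O,A]\rangle,\qquad A=\int_{-\infty}^{\infty}h(t)\,dt ,
\label{kubo}
\end{equation}
with $h(t)$ in the Heisenberg picture.

Second, by (i), $A$ is the same operator as in the absence of the device. Write $A=\sum_sA_s$ with $[K,A_s]=sA_s$; for infinite edges the sum is a spectral integral. Equation~(\ref{rho}) gives $A_s\rho=e^{s}\rho A_s$, and hence
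\begin{equation}
\langle OA_s\rangle=e^{s}\langle A_sO\rangle .
\label{kms}
\end{equation}
This holds for {\it every} operator $O$, including those that have evolved with the device. It implies $\langle[O,A_s]\rangle=\tanh(s/2)\langle OA_s+A_sO\rangle$, and Eq.~(\ref{kubo}) becomes
\begin{equation}
\delta\langle O\rangle=2(O,\tilde A),\qquad \tilde A=-i\sum_s\tanh(s/2)A_s .
\label{key}
\end{equation}
Each response is thus a correlation function with a known operator $\tilde A$, which is Hermitian when $A$ is.

We apply this identity first to source-drain correlations. Let $h=\phi e^{-i\omega t}B$, where $B$ belongs to edge $a$ and commutes with $Q_a$. Then only $s=\omega/T_a$ contributes, and
\begin{equation}
\delta\langle O\rangle=-2i\phi\tanh\frac{\omega}{2T_a}\int dt\,e^{-i\omega t}(B(t),O).
\label{oneedge}
\end{equation}
An ac voltage $\delta V_ae^{-i\omega t}$ couples to the upstream charge, whose time derivative is $-j_a$. Integration by parts gives $B=j_a$ and $\phi=i\delta V_a/\omega$.

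Let $C$ be any cumulant of downstream operators, in any order. Let $C_a(\omega)$ be the same cumulant with the additional symmetrized entry $\int e^{-i\omega t}j_a(t)dt$. Both sides of Eq.~(\ref{oneedge}) are first-order variations of the averaging functional, so the equality passes from moments to cumulants by the chain rule:
\begin{equation}
C_a(\omega)=\frac{\omega}{2}\coth\frac{\omega}{2T_a}\;\frac{\delta C}{\delta V_a(\omega)} .
\label{freq}
\end{equation}
The choice $B=J_a$ gives the thermal analog. At zero frequency we simply differentiate Eq.~(\ref{rho}) and use (ii):
\begin{equation}
C_a(0)=T_a\frac{\partial C}{\partial V_a},\qquad C^h_a(0)=T_a^2\frac{\partial C}{\partial T_a},
\label{dc}
\end{equation}
where $C_a^h$ contains $J_a$ in place of $j_a$. In Eq.~(\ref{dc}) the derivatives act on the state only, and $C$ may also contain upstream operators.

In the geometry of Ref.~\cite{WF13}, the current into terminal 1 is $I_1=j_r-j_1$, and $j_r$ flows along a separate edge that is independent of the rest of the system. Hence $j_r$ drops out of any cumulant with a terminal index $j\ne1,r$. The $n$th-order cumulants of the terminal currents then obey
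\begin{equation}
C^{(n)}_{i\cdots j1}=-T_1\frac{\partial C^{(n-1)}_{i\cdots j}}{\partial V_1},\quad
C^{h(n)}_{i\cdots j1}=-T_1^2\frac{\partial C^{h(n-1)}_{i\cdots j}}{\partial T_1}.
\label{two}
\end{equation}
At $n=2$ these are the main formulas of Ref.~\cite{WF13}. At higher orders they are stronger than its four-term relations, each of which splits into two parts that vanish separately. The Supplementary material also derives Eq.~(\ref{two}) from the hypotheses of Ref.~\cite{WF13} alone.

The freedom to choose $O$ gives a converse. Suppose that Eq.~(\ref{oneedge}) holds for all devices, all $O$ and all $\omega\ne0$, without assuming chirality. Let a fair coin decide at $t=0$ whether some downstream operation is performed, and let $O=\pm1$ record the outcome. The coin does not respond to the probe. Therefore $(B(t),O)=[\langle B(t)\rangle_+-\langle B(t)\rangle_-]/2$ has no Fourier components at $\omega\neq0$. It is zero at $t<0$ and so vanishes identically. Thus the relation itself excludes any upstream signal in $\langle B\rangle$.

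We can now prove Eq.~(\ref{main}). For a Hermitian probe, $A_s^\dagger=A_{-s}$ and $P(s)$ is the density of the weights $\langle A_s^\dagger A_s\rangle$. Equation~(\ref{kms}) with $O=A_s^\dagger$ gives $P(-s)=e^{-s}P(s)$. Hence
\begin{align}
(\tilde A,\tilde A)&=\int_0^\infty ds\,\tanh^2(s/2)(1+e^{-s})P(s)\nonumber\\
&=\int_0^\infty ds\,\tanh(s/2)(1-e^{-s})P(s)=\frac D2 .
\label{norm}
\end{align}
Together with Eq.~(\ref{key}) this gives
\begin{equation}
\frac{[\delta\langle O\rangle]^2}{2D}=\frac{(O,\tilde A)^2}{(\tilde A,\tilde A)},
\label{proj}
\end{equation}
the squared length of the projection of $O$ onto $\tilde A$.

Let $\mathcal U$ be the closed span of the upstream observables, and let $\bar O$ be the projection of $O$ onto $\mathcal U$. The map $A\to\tilde A$ loses only the $s=0$ component. That component is absent on infinite edges because correlations decay, so the operators $\tilde A$ are dense in $\mathcal U$ (see the Supplementary material). The supremum of Eq.~(\ref{proj}) is therefore $(\bar O,\bar O)$. Equation~(\ref{main}) follows with $R_O=(O-\bar O,O-\bar O)$. If the device and the measured currents are built from local observables of the edges, so is the Heisenberg operator $O$. By (ii) it then lies in $\mathcal U$, and $R_O=0$.

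The inequality contained in Eq.~(\ref{main}) is a quantum Cram\'er-Rao bound \cite{BC}, with $2D$ the Fisher information in the form familiar from equilibrium \cite{hauke}. It is also related to the noise constraint on detectors without reverse gain \cite{clerk}. What chirality adds is that $D$ is independent of the device and that upstream probes exhaust the noise. Since $2\tanh(s/2)\le s$ at $s\ge0$, Eq.~(\ref{norm}) also shows that $D\le\int sP(s)ds$. The lower bounds thus remain valid if $D$ is replaced by the mean entropy produced by the probe, which is convenient at $T_a\ne T_b$.

To obtain Eq.~(\ref{bound}), integrate $I$, $j_a$, $J_a$ and the tunneling Hamiltonians $h_{ab}$ of the probes over a long time window $\mathcal T$ with smooth ends. Divide all scalar products by $\mathcal T$ and denote the limit by $(\cdot,\cdot)_0$. Equation~(\ref{dc}) gives
\begin{align}
(I,j_a)_0&=T_a\,\partial I/\partial V_a, & (j_a,j_a)_0&=T_aG_a,\nonumber\\
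(I,J_a)_0&=T_a^2\,\partial I/\partial T_a, & (J_a,J_a)_0&=T_a^2\kappa_a .
\end{align}
At the Aharonov-Bohm phase that maximizes the response, Eqs.~(\ref{key}) and (\ref{norm}) give $(I,\tilde h_{ab})_0=I^{\rm AB}_{ab}/2$ and $(\tilde h_{ab},\tilde h_{ab})_0=\dot D_{ab}/2$.

The operators $j_a$, $J_a$ and $\tilde h_{ab}$ are mutually orthogonal. Different edges are independent. On one edge, $(j_a,J_a)_0=T_a^2\partial\langle j_a\rangle/\partial T_a=0$, because the Hall current does not depend on temperature. Finally, $\tilde h_{ab}$ changes $(Q_a,Q_b)$ by $\pm(q,-q)$, while $\rho$ commutes with each $Q_a$. So $\tilde h_{ab}$ is orthogonal to all source currents and to the probes of other pairs. Bessel's inequality for $S=(I,I)_0$ is then Eq.~(\ref{bound}). Terms with $\dot D_{ab}=0$ are omitted.

With $G_a=q^2/2\pi$ and $\kappa_a=\pi T_a/6$, the first line of Eq.~(\ref{bound}) is the steady-state bound of Ref.~\cite{blasi}. We have shown that it survives arbitrary interactions in the device. This includes conductors with ordinary ballistic leads, whose incoming modes serve as source edges. The second line is an additional contribution that stays finite at zero temperature.

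As a check, take a point contact of transmission $\tau$ between two single-channel integer edges at temperature $T$ and bias $V$, and write $G=q^2/2\pi$. A probe of transmission $p\ll1$ with equal arms gives $I^{\rm p}=pGV$ and $I^{\rm AB}=2\sqrt{p\tau(1-\tau)}\,G|V|$. Equations~(\ref{bound}) and (\ref{Dab}) yield
\begin{equation}
S\ge2\tau^2GT+\tau(1-\tau)\,qGV\coth\frac{qV}{2T}.
\end{equation}
The right-hand side is the exact noise \cite{buttiker} for all $\tau$, $V$ and $T$, so the bound is sharp. Reference~\cite{blasi} gives only the first term.

Equation~(\ref{main}) involves many-body probes in general. For integer edges of free electrons, one-body probes suffice if nonlinear responses are used. Upstream beam splitters and gates prepare Gaussian states of the incoming modes $c_k$, described by $F_{lk}=\langle c_k^\dagger c_l\rangle$. The unperturbed matrix $F$ is diagonal, with Fermi functions $f_k$ as its entries. For an arbitrary interacting device,
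\begin{align}
(O,O)=\sum_{n\ge1}\frac1{(n!)^2}\sum_{\mathbf k,\mathbf l}&\left|\frac{\partial^n\langle O\rangle}{\partial F_{l_1k_1}\cdots\partial F_{l_nk_n}}\right|^2\nonumber\\
&\times\prod_{m=1}^nf_{k_m}(1-f_{l_m})+R_O ,
\label{series}
\end{align}
with the same remainder as before. The proof in the Supplementary material is a fermionic version of Wiener's expansion \cite{wiener}.

All terms are non-negative, so every truncation is a lower bound. Label the incoming channels by $a,b$, and define a matrix $M(E)$ by the linear response of the dc current, $\delta I=\int\frac{dE}{2\pi}\sum_{ab}M_{ab}(E)\delta F_{ba}(E)$. The $n=1$ term gives
\begin{equation}
S\ge\int\frac{dE}{2\pi}\sum_{ab}|M_{ab}(E)|^2f_a(E)[1-f_b(E)] .
\label{butt}
\end{equation}
Without interactions $I$ is linear in $F$, $M$ is the current matrix of scattering theory, and Eq.~(\ref{butt}) becomes B\"uttiker's formula \cite{buttiker}. At a given one-body response, interactions can only add noise.

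For example, consider an Anderson impurity coupled equally to leads $L$ and $R$, with the non-interacting level half-width $\Gamma$. Its mean current is fixed by the retarded Green function $G^R_\alpha$ for spin $\alpha$ \cite{MW}, whereas its noise requires vertex corrections \cite{hershfield,oguri}. We show in the Supplementary material that ${\rm Im}\,M_{LR}=q\Gamma\,{\rm Re}\,G^R_\alpha$ exactly. Thus, for any interaction, bias and temperatures,
\begin{equation}
S\ge q^2\Gamma^2\sum_\alpha\int\frac{dE}{2\pi}({\rm Re}\,G^R_\alpha)^2\,(f_L+f_R-2f_Lf_R),
\label{anderson}
\end{equation}
where $G^R_\alpha$ is taken in the non-equilibrium state. This bound contains no vertex functions, and it is an equality for a non-interacting level at zero temperature.

In conclusion, chirality ties every downstream fluctuation to responses to upstream probes. The connection is an equality for electron devices whose only baths are the sources, and a lower bound otherwise. Equation~(\ref{bound}) can be tested with dc transport, low-frequency noise and a weak additional point contact. The shot noise of tunneling anyons, which electron probes need not capture, remains to be expressed through responses.

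\newpage
\widetext
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section{Supplementary material for Chirality, upstream probes, and a complete fluctuation-dissipation theorem far from equilibrium: Details of the derivations}

We supply here the steps postponed in the main text, in the order of their appearance.

{\it Assumptions (i) and (ii).} On a chiral conformal edge, the free fields of mode $m$ depend only on $t-x/v_m$, with $v_m>0$. Work in the interaction picture with respect to $H_0$. The device Hamiltonian at a time $t'\le t$ contains fields at $x>0$. In terms of the fields at time $t$, these sit at $x+v_m(t-t')>0$. By locality, the device Hamiltonian commutes with any upstream observable at time $t$. The same is then true of the time-ordered evolution operator, which proves (i).

A free field at any position equals an upstream field at a sufficiently early time. Moreover, the flux of charge or energy in mode $m$ is $v_m$ times the corresponding density. Its time integral at $x=0$ is therefore the spatial integral of that density. This proves (ii).

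{\it Equation (\ref{two}) under the hypotheses of Ref.~\cite{WF13}.} That work uses a generating function $Q(\mathbf x,\mathbf y,\boldsymbol\beta,\boldsymbol\mu;\pm)$, where $\beta_k=1/T_k$, $\mu_k=qV_k$, and the sign labels the chirality. Electric and heat cumulants result from applying $-q\partial_{y_k}$ and $-(\partial_{x_k}-\mu_k\partial_{y_k})$ at $\mathbf x=\mathbf y=0$. Its Eqs.~(7)--(10) and the accompanying discussion state that
\begin{equation}
Q(\mathbf x,\mathbf y,\boldsymbol\beta,\boldsymbol\mu;+)=Q(\boldsymbol\beta-\mathbf x,\boldsymbol\xi-\mathbf y,\boldsymbol\beta,\boldsymbol\mu;-),\qquad \xi_k=-\beta_k\mu_k,
\end{equation}
and that $Q(-)$ is a sum of two terms. The first, which we call $\mathcal Q$, depends only on $x_1-x_r$, $y_1-y_r$, $\beta_1$ and $\mu_1$. The second does not depend on $\beta_1$ and $\mu_1$. By the chain rule,
\begin{equation}
(\partial_{y_1}-T_1\partial_{\mu_1})Q(+)=-T_1\partial_{\mu_1}\mathcal Q,\qquad
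(\partial_{x_1}-\mu_1\partial_{y_1}+\partial_{\beta_1})Q(+)=\partial_{\beta_1}\mathcal Q,
\label{shift}
\end{equation}
where the shifted counting fields are substituted on the right after differentiation. The right-hand sides contain no variable with an index $j\ne1,r$. Differentiating with respect to any set of counting fields that includes such an index gives Eq.~(\ref{two}).

The four-term electric relation of Ref.~\cite{WF13} can be written as
\begin{equation}
\Big[C^{(n)}_{i\cdots j1}+T_1\partial_{V_1}C^{(n-1)}_{i\cdots j}\Big]+T_j\partial_{V_j}\Big[C^{(n-1)}_{i\cdots1}+T_1\partial_{V_1}C^{(n-2)}_{i\cdots}\Big]=0 .
\end{equation}
By Eq.~(\ref{shift}), the first bracket is zero and the second is independent of $V_j$. The thermal relation splits in the same way.

{\it Completeness of the probes.} Hermitian operators modulo constants, with the scalar product $(\cdot,\cdot)$, form a real Hilbert space after completion. The operators $A=\int h\,dt$ are dense in its subspace $\mathcal U$ by definition. The flow $A\to A^u=e^{iuK}Ae^{-iuK}$ shifts edge $a$ in time by $u/T_a$ and rotates the phases of its charged fields. It preserves $\mathcal U$ and the scalar product. On the complexification of $\mathcal U$ it is therefore $e^{iuL}$ with a self-adjoint $L$. The decomposition into $A_s$ is the spectral decomposition of $L$, and
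\begin{equation}
\tilde A=\Lambda A,\qquad\Lambda=-i\tanh(L/2),
\end{equation}
where $\Lambda$ is a bounded antisymmetric operator on $\mathcal U$.

By (iii), $(A^u,A')\to0$ as $u\to\infty$ for local $A$ and $A'$. The flow is isometric, so this extends to all of $\mathcal U$. Suppose that $B\in\mathcal U$ is orthogonal to every $\tilde A$. Then $(\Lambda B,A)=0$ for a dense set of $A$, so $\Lambda B=0$. The only real zero of $\tanh(s/2)$ is $s=0$, hence $LB=0$ and $B^u=B$. It follows that $(B,B)=(B^u,B)\to0$, so $B=0$. The linear space of the operators $\tilde A$ is thus dense in $\mathcal U$.

The statement $R_O=0$ in the main text holds for any finite switching time of the device. Since $\mathcal U$ is closed, it persists in the steady state if $O$ converges in mean square as that time recedes to $-\infty$. It also holds for devices with additional levels, provided $O$ converges to an observable of the edges, that is, provided the initial state of those levels is forgotten. None of the lower bounds needs these conditions.

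{\it Derivation of Eqs.~(\ref{series}) and (\ref{butt}).} We quantize the edges in a long box and send its length to infinity at the end. For free electrons, $\bar O$ is obtained by averaging $O$ over $\sigma$ and over a common phase rotation of all $c_k$. Indeed, $O-\bar O$ is then orthogonal to every charge-conserving operator of the edges. In addition, $O$ and $\bar O$ have the same average in every Gaussian state $F$.

For increasing index sets $\mathbf k=(k_1,\dots,k_n)$ and $\mathbf l=(l_1,\dots,l_n)$, define
\begin{equation}
W_{\mathbf{kl}}=\;:\!c^\dagger_{k_1}\cdots c^\dagger_{k_n}c_{l_n}\cdots c_{l_1}\!:\,,
\end{equation}
where the colons subtract all contractions in the unperturbed state. Together with the identity, these operators span the charge-conserving operators of the edges. Hence $\bar O=\langle O\rangle+\sum O_{\mathbf{kl}}W_{\mathbf{kl}}$.

Wick's theorem gives two identities. In the unperturbed average of a product of two $W$'s, only contractions between the factors survive. In the Gaussian state $F+\delta F$, each contraction inside a single $W$ leaves only $\delta F$. Thus
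\begin{equation}
\langle W_{\mathbf{kl}}W^\dagger_{\mathbf k'\mathbf l'}\rangle=\delta_{\mathbf{kk}'}\delta_{\mathbf{ll}'}\prod_mf_{k_m}(1-f_{l_m}),\qquad
\langle W_{\mathbf{kl}}\rangle_{F+\delta F}=\det[\delta F_{l_mk_{m'}}] .
\end{equation}
The first identity yields $(\bar O,\bar O)=\sum|O_{\mathbf{kl}}|^2\prod_mf_{k_m}(1-f_{l_m})$. The second shows that $\langle O\rangle$ is a polynomial in any finite set of entries of $\delta F$. Its derivative in Eq.~(\ref{series}) is $O_{\mathbf{kl}}$, extended antisymmetrically to unordered indices. Each pair of increasing sets occurs $(n!)^2$ times in the unrestricted sum, which proves Eq.~(\ref{series}).

In a steady state take $O=\int g(t)I(t)dt$, where $g$ is a window of length $\mathcal T$. By stationarity, the first derivative of $\langle O\rangle$ has the form $M_{ab}(E,E')\hat g(E-E')$, with $\hat g(\omega)=\int g(t)e^{i\omega t}dt$ and $M_{ab}(E,E)=M_{ab}(E)$. Dropping all other terms gives
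\begin{equation}
(O,O)\ge\sum_{ab}\int\frac{dE\,dE'}{(2\pi)^2}|\hat g(E-E')|^2|M_{ab}(E,E')|^2f_a(E)[1-f_b(E')].
\end{equation}
The response kernel is continuous by (iii), and $|\hat g(\omega)|^2/\mathcal T\to2\pi\delta(\omega)$. Dividing by $\mathcal T$ and using Fatou's lemma, we obtain Eq.~(\ref{butt}).

{\it Derivation of Eq.~(\ref{anderson}).} Set the edge velocity to one and suppress the spin index. Introduce $\psi_{e,o}=(\psi_L\pm\psi_R)/\sqrt2$. The level $d$ couples only to the even field, through $\sqrt{2\Gamma}(d^\dagger\psi_e+{\rm H.c.})$. The equations of motion relate the fields just before and just after the impurity:
\begin{equation}
\psi_o^{\rm out}=\psi_o^{\rm in},\qquad\psi_e^{\rm in}-\psi_e^{\rm out}=i\sqrt{2\Gamma}\,d .
\label{io}
\end{equation}
Since $\psi_L^\dagger\psi_L-\psi_R^\dagger\psi_R=\psi_o^\dagger\psi_e+{\rm H.c.}$, the symmetrized current from $L$ to $R$ is
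\begin{equation}
I=\frac q2\left(i\sqrt{2\Gamma}\,\psi_o^{{\rm in}\dagger}d+{\rm H.c.}\right).
\end{equation}
The charge of the level is bounded, so $I$ has the same zero-frequency noise as either terminal current.

By chirality, $d(t)$ anticommutes with $\psi_e^{{\rm in}\dagger}(t')$ at $t'>t$ and with $\psi_e^{{\rm out}\dagger}(t')$ at $t'<t$. Equation~(\ref{io}) then gives
\begin{equation}
\langle\{d(t),\psi_e^{{\rm in}\dagger}(t')\}\rangle=-i\sqrt{2\Gamma}\,\theta(t-t')\langle\{d(t),d^\dagger(t')\}\rangle=\sqrt{2\Gamma}\,G^R(t-t').
\end{equation}
The operator $d(t)$ contains no odd fields. For any stationary spin-diagonal Gaussian input, Wick's theorem therefore gives
\begin{equation}
\langle\psi_o^{{\rm in}\dagger}(t)d(t)\rangle=\int dt'\,\langle\psi_o^{{\rm in}\dagger}(t)\psi_e^{\rm in}(t')\rangle\,\langle\{d(t),\psi_e^{{\rm in}\dagger}(t')\}\rangle ,
\end{equation}
and so
\begin{equation}
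\langle I\rangle=q\int\frac{dE}{2\pi}\left[i\Gamma G^R(E)F_{eo}(E)+{\rm c.c.}\right].
\label{mw}
\end{equation}
For $F_{eo}=(f_L-f_R)/2$ this is the Meir-Wingreen formula \cite{MW}.

The Green function depends on the input only through $F_{ee}$. Choose $\delta F_{eo}=i\eta(E)$ with real $\eta$, and $\delta F_{ee}=\delta F_{oo}=0$. Then $G^R$ is unchanged, and Eq.~(\ref{mw}) gives $\delta I=-2q\Gamma\int\frac{dE}{2\pi}\,\eta\,{\rm Re}\,G^R$. In the $L,R$ basis the same variation is $\delta F_{RL}=-\delta F_{LR}=i\eta$, with no diagonal part. The definition of $M$ gives $\delta I=-2\int\frac{dE}{2\pi}\,\eta\,{\rm Im}\,M_{LR}$. Hence ${\rm Im}\,M_{LR}=q\Gamma\,{\rm Re}\,G^R$ for each spin. Keeping only the $LR$ and $RL$ terms of Eq.~(\ref{butt}) and using $|M_{RL}|=|M_{LR}|\ge|{\rm Im}\,M_{LR}|$, we arrive at Eq.~(\ref{anderson}).

\end{document}
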